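# Most interval exchanges have no roots: a proof by rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernazzani proved that a minimal exchange of $m$ intervals that is a proper power of another interval exchange has rank at most $1+\lfloor m/2\rfloor$. We give a self-contained proof of less than a page. It compares one finite set with its preimage and applies the rank–nullity theorem. The same argument gives a sharp bound for exchanges with several minimal components.

## 1. The theorem and previous work

An *interval exchange transformation* (IET) is a bijection of $[0,1)$ that is a translation on each piece of a finite partition into intervals $[a,b)$. It is *minimal* if every orbit is dense. Its *rank* is the dimension of the $\mathbb Q$-vector space spanned by the lengths of its maximal intervals of continuity.

**Theorem 1** (Bernazzani [2, Theorem 2.4]). *Let $T$ be a minimal IET with exactly $m-1$ discontinuities. If $T=S^n$ for some IET $S$ and some $n\ge 2$, then*
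$$\operatorname{rank}T\le 1+\lfloor m/2\rfloor .$$

This is the main theorem of [2]. There, the condition on discontinuities is phrased equivalently as "$T$ is an $m$-IET defined by a separating permutation". The bound is attained for every $m\ge2$ [2, §2].

Earlier, Novak [4, Proposition 5.3] showed that a minimal IET with linear discontinuity growth generates a subgroup of finite index in its centralizer. That excludes roots of large order, but not all roots.

The only previous proof of Theorem 1 that I know is Bernazzani's; the sequel [3] quotes the result. That proof has four parts.

1. It bounds the number $q$ of $S$-orbits containing discontinuities of $S$ by $\lfloor m/2\rfloor$, using maximal chains of orbit points [2, Lemma 5.1].
2. It uses the structure theorem for first return maps, quoted as [2, Lemma 4.1], to find a subinterval on which $S$ induces an exchange of $q+1$ intervals [2, Lemma 4.4].
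3. It shows that the towers over these intervals tile $[0,1)$ and refine the continuity intervals of $S$, so that $\operatorname{rank}S\le q+1$.
4. It concludes using the inequality $\operatorname{rank}S^n\le\operatorname{rank}S$.

**What is new.** We write down a finite set $C$ such that
$$C\,\triangle\, S^{-1}C\ \subseteq\ \{0\}\cup\{\text{discontinuities of }T\}\ \subseteq\ C\cup S^{-1}C,$$
and we deduce the theorem from these inclusions by one dimension count. This removes the chains and orbit counting, the first return map, the choice of subinterval, the towers, and the comparison of ranks. No result about interval exchanges is quoted in the proof. Minimality is used once, to see that an invariant step function is constant. This leads to the extension in Theorem 4.

**Borrowed ideas.** Lemma 2 is an elementary observation that also underlies [2, Lemma 5.1] and [4, Proposition 2.3]. Taking step functions modulo coboundaries is standard in the theory of dimension groups; see Putnam [5]. Our dimension count is an analogue of the flow-matrix proof, due to Andrieu and Cassaigne [1, Chapter 3], of Tijdeman's theorem on letter frequencies [6].

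## 2. The proof

Call an IET $U$ *regular at $x$* if it is a translation on some open interval $(x-\varepsilon,x+\varepsilon)\subseteq[0,1)$. Otherwise call $x$ a *break* of $U$. The set $B(U)$ of breaks consists of $0$ and the discontinuities of $U$. In Theorem 1 we therefore have $|B(T)|=m$.

**Lemma 2.** *Let $S$ be an IET and let $j\ge1$. If no term of the sequence $x,Sx,\dots,S^{j-1}x$ lies in $B(S)$, then $x\notin B(S^j)$. If exactly one term does, then $x\in B(S^j)$.*

*Proof.* Inverses and composites of local translations are local translations. Hence any two of the statements
$$S^j\text{ is regular at }x,\qquad S\text{ is regular at }S^jx,\qquad S^{j+1}\text{ is regular at }x$$
imply the remaining one. So the last statement holds if both of the first two hold, and it fails if exactly one of them holds. The lemma follows by induction from the trivial case $j=1$. ∎

**Proof of Theorem 1.**

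*Step 1: a set and its preimage.* Write $B=B(S)$ and put
$$C=\bigcup_{i=0}^{n-2}S^{-i}B,\qquad C'=S^{-1}C=\bigcup_{i=1}^{n-1}S^{-i}B,\qquad E=C\cup C'.$$
These sets are finite, and $B\subseteq C$ because $n\ge2$.

Consider the sequence $x,Sx,\dots,S^{n-1}x$. If $x\notin E$, no term lies in $B$. If $x\in C\setminus C'$, the first term does and no other. If $x\in C'\setminus C$, the last term does and no other. By Lemma 2,
$$C\,\triangle\,C'\ \subseteq\ B(T)\ \subseteq\ E. \tag{1}$$
Since $|C|=|C'|$, each of the disjoint sets $C\setminus C'$ and $C'\setminus C$ has $|E|-|C|$ elements. The first inclusion in (1) thus gives
$$|E|-|C|\le\lfloor m/2\rfloor. \tag{2}$$

*Step 2: rank–nullity.* A finite set $A\subseteq[0,1)$ containing $0$ cuts $[0,1)$ into $|A|$ intervals $[a,b)$, which we call the *cells* of $A$. Let $F(A)$ be the $\mathbb Q$-vector space of functions $[0,1)\to\mathbb Q$ that are constant on each cell. It has dimension $|A|$. Consider the $\mathbb Q$-linear maps
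$$F(C)\xrightarrow{\ \delta\ }F(E)\xrightarrow{\ I\ }\mathbb R,\qquad \delta f=f-f\circ S,\qquad I(g)=\int_0^1 g(x)\,dx .$$
The map $\delta$ does take values in $F(E)$. Indeed $F(C)\subseteq F(E)$, and since $E$ contains both $B$ and $S^{-1}C$, the map $S$ translates each cell of $E$ into a single cell of $C$.

By the second inclusion in (1), $F(E)$ contains the indicator function of each maximal continuity interval of $T$. So $\operatorname{im}I$ contains the lengths of these intervals. Since $S$ preserves Lebesgue measure, $\operatorname{im}\delta\subseteq\ker I$. Therefore
$$\operatorname{rank}T\ \le\ \dim\operatorname{im}I\ \le\ |E|-\dim\operatorname{im}\delta\ =\ |E|-|C|+\dim\ker\delta. \tag{3}$$

Finally, if $\delta f=0$, then $f\circ T=f$. The $T$-orbit of $0$ is dense, so it meets every cell of $C$, and $f$ is constant. Thus $\dim\ker\delta=1$, and (2) and (3) give $\operatorname{rank}T\le\lfloor m/2\rfloor+1$. ∎

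## 3. Consequences

We first recover the special case stated in the introduction of [2].

**Corollary 3** ([2, Theorem 1.3]). *Let $T$ be a minimal IET that is not of the form $x\mapsto x+\alpha \pmod 1$. If the lengths of the exchanged intervals are linearly independent over $\mathbb Q$, then $T$ is not the $n$-th power of an IET for any $n\ge2$.*

*Proof.* Let $m=|B(T)|$. An IET with at most two breaks is a rotation, so $m\ge3$. The lengths of the $m$ maximal continuity intervals are sums over disjoint nonempty sets of the given lengths, so they too are independent. Hence $\operatorname{rank}T=m>1+\lfloor m/2\rfloor$, and Theorem 1 applies. ∎

Inequalities (2) and (3) hold for every IET $S$, with no dynamical hypothesis. The proof therefore gives a more general statement, which applies in particular when $[0,1)$ is a union of $k$ minimal components of $T$.

**Theorem 4.** *Let $T$ be an IET with exactly $m-1$ discontinuities, and suppose that the union of some $k$ orbits of $T$ is dense. If $T=S^n$ for some IET $S$ and some $n\ge2$, then*
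$$\operatorname{rank}T\le k+\lfloor m/2\rfloor .$$
*The bound is attained for all $k\ge1$ and $m\ge2k$.*

*Proof.* A function in $\ker\delta$ is constant on each of the $k$ orbits. It is determined by these $k$ values, because every cell of $C$ meets one of the orbits. So $\dim\ker\delta\le k$, and the bound follows from (2) and (3).

For sharpness, put $m_0=m-2(k-1)\ge2$. By [2, §2], there is a minimal IET with $m_0$ breaks and rank $1+\lfloor m_0/2\rfloor$ that has an $n$-th root for some $n\ge2$. To its right, place $k-1$ further invariant intervals. On each of them, act by a rotation, that is, an exchange of two subintervals. Choose the $2(k-1)$ new lengths to be linearly independent over $\mathbb Q$ modulo the span of the old ones, and rescale the domain to $[0,1)$.

The resulting IET $T$ is minimal on each of its $k$ blocks. It has an $n$-th root because each block does. Every junction $p$ between blocks is a break, since $\lim_{x\to p^-}T(x)\le p<T(p)$. So $T$ has exactly $m$ breaks, and its rank is
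$$1+\lfloor m_0/2\rfloor+2(k-1)=k+\lfloor m/2\rfloor. \qquad ∎$$
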